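\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{definition}
\newtheorem{Ex}{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Lop}{\mathbb L}
\newcommand{\NN}{\mathcal N}
\newcommand{\KK}{\mathcal K}
\newcommand{\RR}{\mathcal R}
\newcommand{\LL}{\mathcal L}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\PP}{\mathcal P}
\newcommand{\II}{\mathrm{II}}
\newcommand{\eps}{\epsilon}
\newcommand{\lam}{\lambda}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}

\begin{document}
\title[The Leray transform for convex domains]
{Boundedness and essential spectrum of the Leray transform for convex domains in $\C^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
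We find all bounded convex domains in $\C^n$, $n\ge2$, and all boundary measures for which the Leray transform is $L^p$-bounded, $1<p<\infty$. No smoothness, symmetry or strict convexity is assumed. The criterion is that a projective invariant $\Theta$ of the boundary be bounded and that the measure satisfy Muckenhoupt's condition. On $C^2$-smooth strongly $\C$-linearly convex domains the values of $\Theta$, together with $0$, form the essential spectrum of $\Lop^*\Lop$; this proves a conjecture of Barrett and Edholm. For Reinhardt domains in $\C^2$ the results extend the main theorem of Barrett and Lanzani.
\end{abstract}
\maketitle

\section{Introduction}\label{S:int}

The Leray transform $\Lop$ produces holomorphic functions on a convex domain from boundary data, by means of a kernel built from the complex tangent hyperplanes. Barrett and Lanzani \cite{BL} proved that $\Lop$ is $L^2$-bounded, and computed the essential spectrum of $\Lop^*\Lop$, for a class $\RR$ of Reinhardt domains in $\C^2$ and a family of rotation-invariant measures. Their method rests on Fourier series. Here we work without symmetry and in every dimension, and we find that
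\begin{itemize}
\item[(A)] on an arbitrary bounded convex domain, $L^p$-boundedness is decided by one invariant $\Theta$ of the boundary and by the $A_p$ condition on the measure;
\item[(B)] on a strongly $\C$-linearly convex domain, the same invariant gives the essential spectrum;
\item[(C)] for Reinhardt domains the criterion reduces to two conditions on functions of one real variable.
\end{itemize}

Let $D\subset\C^n$, $n\ge2$, be a bounded convex domain containing $0$, and write $z\cdot w=\sum z_jw_j$. Since $bD$ may have corners, we integrate over the normal bundle
\[
\NN=\{(\zeta,w):\zeta\in bD,\ |w|=1,\ \Re w\cdot(\zeta-z)>0\text{ for all }z\in D\}.
\]
This is a Lipschitz manifold; when $bD$ is $C^1$-smooth it is just a copy of $bD$. With $\alpha=w\cdot d\zeta$, the form $(2\pi i)^{-n}\alpha\wedge(d\alpha)^{n-1}$ defines a positive measure $\lam$ on $\NN$, the \emph{Leray--Levi measure}, and the \emph{Leray integral} is
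\begin{equation}\label{E:L}
\Lop f(z)=\int_{\NN}\frac{f\,d\lam}{[w\cdot(\zeta-z)]^n},\qquad z\in D.
\end{equation}
Put $\Lop_tf(\zeta,w)=\Lop f((1-t)\zeta)$. We say that $\Lop$ is \emph{bounded on $L^p(\mu)$} if it maps this space to the Hardy space, that is, if
\begin{equation}\label{E:bdd}
\|\Lop_tf\|_{L^p(\mu)}\le M\|f\|_{L^p(\mu)}
\end{equation}
for some $M$, all $0<t\le1$ and all bounded Borel $f$.

Let $\sigma$ be surface measure. The second fundamental form $\II$ of $bD$ exists $\sigma$-a.e. On the complex tangent space $H$ it splits as $\LL+\Re\QQ$, with $\LL$ Hermitian (the Levi form) and $\QQ$ a complex quadratic form. Where $\LL>0$ there are linear coordinates on $H$ with
\begin{equation}\label{E:normal}
\LL(\xi)=|\xi|^2,\qquad \QQ(\xi)=\sum_{j=1}^{n-1}\beta_j\xi_j^2,\qquad 0\le\beta_j\le1.
\end{equation}
The $\beta_j$ are projective invariants (see \cite{Bar}). We set
\begin{equation}\label{E:Theta}
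\Theta=\prod_{j=1}^{n-1}(1-\beta_j^2)^{-1/2}=\frac{\det_\C\LL}{\sqrt{\det_\R\II|_H}}\in[1,\infty].
\end{equation}

\begin{Def}\label{D:qr}
$D$ is \emph{quasi-round} if the projection of $\lam$ to $bD$ is absolutely continuous with respect to $\sigma$ and $\Theta\in L^\infty(\lam)$.
\end{Def}

For a $C^2$ boundary this says only that the $\beta_j$ stay away from $1$ on the set of strongly pseudoconvex points. We will see that on a quasi-round domain
\[
d(\zeta,\zeta')=|w\cdot(\zeta-\zeta')|+|w'\cdot(\zeta-\zeta')|
\]
is a well-defined quasi-metric on $bD$. A weight $\omega$ belongs to $A_p$ if $\langle\omega\rangle_B\langle\omega^{-1/(p-1)}\rangle_B^{p-1}$ is bounded over all $d$-balls $B$, the averages being taken with respect to $\lam$.

Our main results are the following.

\begin{Thm}\label{T:main}
Let $D\subset\C^n$, $n\ge2$, be a bounded convex domain containing $0$, let $\mu\ne0$ be a finite positive Borel measure on $\NN$, and let $1<p<\infty$. Then $\Lop$ is bounded on $L^p(\mu)$ if and only if
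\begin{enumerate}
\item[(a)] $D$ is quasi-round, and
\item[(b)] $\mu=\omega\lam$ with $\omega\in A_p$.
\end{enumerate}
In that case $\Lop_t$ converges strongly, as $t\to0$, to a projection of $L^p(\mu)$ onto the closure of the holomorphic polynomials.
\end{Thm}

The boundary operator is also denoted by $\Lop$, and its adjoint in $L^2(\mu)$ by $\Lop_\mu^*$. The next theorem does not require convexity. A bounded $C^2$ domain is \emph{strongly $\C$-linearly convex} if $|w\cdot(\zeta-z)|\ge c|\zeta-z|^2$ for $\zeta\in bD$ and $z\in\overline D$, where $\bar w$ is the outer unit normal at $\zeta$. Then $\II|_H>0$, so $\Theta$ is finite and continuous, and the boundary values of \eqref{E:L} define a bounded operator on $L^2(\sigma)$ \cite{LS1}.

\begin{Thm}\label{T:ess}
Let $D\subset\C^n$, $n\ge2$, be $C^2$-smooth and strongly $\C$-linearly convex, and let $\mu$ be a continuous positive multiple of $\sigma$. Then $\Lop\Lop_\mu^*\Lop-\Theta\Lop$ is compact. The essential spectrum of $\Lop_\mu^*\Lop$ is
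\[
\{0\}\cup\{\Theta(\zeta):\zeta\in bD\},
\]
and the essential norm of $\Lop$ is $\max\sqrt\Theta$. Apart from $0$, the essential spectrum of $\Lop_\mu^*-\Lop$ consists of the numbers $\pm i\sqrt{\Theta(\zeta)-1}$.
\end{Thm}

As in \cite{BL}, let $\tilde\RR$ be the class of bounded convex $C^1$ Reinhardt domains in $\C^2$ that are $C^2$ and strongly convex off the axes. The boundary of such a domain has coordinates $(s,\theta_1,\theta_2)$, $0\le s\le1$, and for $0<s<1$ it is osculated by a weighted $\ell^{\breve p(s)}$-ball. We write $\breve p^*$ for the exponent conjugate to $\breve p$.

\begin{Thm}\label{T:rein}
Let $D\in\tilde\RR$ and $d\mu=\omega(s)\,ds\,d\theta_1\,d\theta_2$, with $\omega>0$ integrable.
\begin{enumerate}
\item[(a)] $\Lop$ is bounded on $L^p(\mu)$ if and only if $\breve p$ and $\breve p^*$ are bounded and $\omega$ is an $A_p$ weight on the interval $[0,1]$.
\item[(b)] Suppose that $\breve p$ extends to a continuous map $[0,1]\to(1,\infty)$, and that $\omega$ is continuous on $(0,1)$ and regularly varying at $0$ and $1$ with indices $\delta_0,\delta_1\in(-1,1)$. Then the essential spectrum of $\Lop_\mu^*\Lop$ consists of $0$, the values of $\frac12\sqrt{\breve p\,\breve p^*}$ on $[0,1]$, and the numbers
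\begin{equation}\label{E:gamma}
\frac{\Gamma(ak+1+\delta_j)\,\Gamma(a'k+1-\delta_j)}
{k!^2\,a^{ak+1+\delta_j}\,(a')^{a'k+1-\delta_j}},\qquad j=0,1,\quad k=0,1,2,\dots,
\end{equation}
where $a=2/\breve p(j)$ and $a'=2/\breve p^*(j)$.
\end{enumerate}
\end{Thm}

We compare these statements with earlier work. The class $\RR$ is defined by continuity of $\breve p$ together with an integral condition at the endpoints, and the measures ``of order $q$'' in \cite{BL} have $\delta_j=q(2/\breve p(j)-1)$. So Theorem \ref{T:rein} contains the boundedness and the essential spectrum given in \cite[Theorem 1]{BL}. For $p=2$ and $\omega=1$, Chatterjee \cite[Theorem 1.4]{Cha} proved boundedness when $\breve p$ extends continuously, and unboundedness when $\breve p$ or $\breve p^*$ is unbounded. Part (a) settles the intermediate case, which was left open there.

Hansson \cite{Han} treated complex ellipsoids. Without symmetry, Lanzani and Stein \cite{LS1} proved $L^p$-boundedness on strongly $\C$-linearly convex $C^{1,1}$ domains, and they showed by examples that neither hypothesis can simply be dropped \cite{LS2}. Theorem \ref{T:main} gives the exact dividing line among convex domains.

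For $n=2$, the formula for the essential norm in Theorem \ref{T:ess} is the conjecture of Barrett and Edholm \cite[Conjecture 1.5]{BE1}, restated in \cite{BE2}. It was known for Reinhardt domains \cite{BL}, and \cite{BE1,BE2} establish analogues on unbounded model hypersurfaces.

The main point in Theorem \ref{T:main} is that the almost-everywhere condition (a) forces $(bD,d,\lam)$ to be a space of homogeneous type. We prove this by the affine rescaling method of Frankel \cite{Fra}, in a way that recalls Zimmer's work \cite{Zim}. There is a real-variable parallel in the study of convex functions with quasiconformal gradient \cite{KM}. The use of Calder\'on--Zygmund theory on $(bD,d,\lam)$ follows \cite{Han,LS1}.

The paper is arranged as follows. The geometry is developed in \S\ref{S:geo}. In \S\ref{S:Lt} we show that, given (a), condition (b) is necessary and sufficient. In \S\ref{S:as} we prove that (a) is necessary, and in \S\ref{S:sp} we prove Theorem \ref{T:ess}. Theorem \ref{T:rein} and some examples occupy \S\ref{S:ex}, and \S\ref{S:conc} records what remains open.

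\section{Geometric considerations}\label{S:geo}

We begin with standard facts (see \cite{Sch} for the convex geometry). The map $(\zeta,w)\mapsto\zeta+\bar w$ is a bi-Lipschitz map, with absolute constants, of $\NN$ onto the boundary of the convex body $\{\operatorname{dist}(\cdot,D)\le1\}$. This orients $\NN$. At points of $\NN$ where $d\zeta$ is injective we have
\begin{equation}\label{E:lam}
\II=\Re(dw\cdot d\zeta),\qquad \lam=c_n\det\LL\;\sigma,\qquad c_n=\frac{(n-1)!}{2\pi^n}.
\end{equation}
Positivity of $\lam$ everywhere follows by applying \eqref{E:lam} to the parallel bodies $\{\operatorname{dist}(\cdot,D)\le\eps\}$ and letting $\eps\to0$. By the area formula, the first condition in Definition \ref{D:qr} holds exactly when $d\zeta$ is injective $\lam$-a.e.

Let $\kappa_j$ be the principal curvatures. The part of a convex surface inside a ball has no more area than the bounding sphere, so
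\begin{equation}\label{E:area}
\lam\{|\zeta|\le R\}+\int_{|\zeta|\le R}\prod_j(1+\kappa_j)\,d\sigma\le C_nR^{2n-1},\qquad R\ge1.
\end{equation}
Finally, \emph{Leray's formula} $\Lop h(z)=h(z)$ holds for $z\in D$ and $h$ holomorphic near $\overline D$. Indeed the integrand is a closed form \cite[Ch.~IV]{Ran}, and the homotopy $((1-r)\zeta+r(z+\eps\bar w),w)$ reduces the formula to the case of a small ball.

Let $\Omega$ be a convex domain containing no complex line, possibly unbounded. For $a\in\Omega$ define a real seminorm and a complex norm by
\[
|v|_a=\inf\{r>0:a\pm v/r\in\Omega\},\qquad \|v\|_a=\max_\theta|e^{i\theta}v|_a.
\]
Call a complex affine function $\ell$, with linear part $\ell'$, \emph{zero-free} if it has no zero in $\Omega$. By the Hahn--Banach theorem,
\begin{equation}\label{E:dual}
\|v\|_a=\sup\{|\ell'(v)|/|\ell(a)|:\ell\text{ zero-free}\}.
\end{equation}
By John's theorem, a complex affine map brings $(\Omega,a)$ to \emph{normalized} position, in which $a=0$ and $|v|/(2n)\le\|v\|_0\le|v|$. A normalized domain contains the unit ball, so its Minkowski functional is $1$-Lipschitz. Hence every sequence of normalized domains has a subsequence converging to a normalized domain, in the sense of locally uniform convergence of Minkowski functionals. Zero-free functions with $\ell(0)=1$ then subconverge to a zero-free function, by \eqref{E:dual} and Hurwitz's theorem.

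\begin{Lem}\label{L:mass}
Let $D$ be bounded and convex, $a\in D$, and $\lam_a=|w\cdot(\zeta-a)|^{-n}\lam$. There are constants $c,C,R_0$, depending only on $n$, such that
\[
\lam_a\{\|\zeta-a\|_a\le R\}\le CR^{2n-1}\quad(R\ge1),\qquad
\lam_a\{\|\zeta-a\|_a\le R_0\}\ge c.
\]
\end{Lem}

\begin{proof}
An affine map multiplies $\alpha$ and $w\cdot(\zeta-a)$ by the same positive function, so $\lam_a$ is affinely invariant. In normalized position $|w\cdot\zeta|\ge1$, so $\lam_0\le\lam$, and \eqref{E:area} gives the upper bound.

Choose $u_1,\dots,u_n$ with maximal $|\det|$ in the compact set $\{u:\Re u\cdot z\le1\text{ on }D\}$. By Cramer's rule, $\max_j|u_j\cdot z|\ge\|z\|_0/n$. So $h(z)=\prod_j(1-u_j\cdot z/2)^{-2n}$ satisfies $|h|\le C(1+|z|)^{-2n}$ on $\overline D$. Leray's formula gives $1\le\int|h|\,d\lam_0$, and by the upper bound the region $\|\zeta\|_0>R_0$ contributes at most $C/R_0$. This gives the lower bound.
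\end{proof}

\begin{Def}
For $\eps>0$, let $\KK_\eps$ be the class of convex domains $\Omega\subset\C^n$ without complex lines such that, for every $a\in\Omega$, every real $2$-dimensional subspace of $\C^n$ contains a vector $v\ne0$ with $|v|_a\ge\eps\|v\|_a$.
\end{Def}

This class is preserved by complex affine maps and by limits of normalized domains.

\begin{Prop}\label{P:planes}
A quasi-round domain belongs to $\KK_\eps$ for some $\eps>0$.
\end{Prop}

\begin{proof}
Suppose that $|v|_a\le\eps\|v\|_a$ on a real $2$-plane $V$, with $\eps$ small. Definition \ref{D:qr} and $\|\Theta\|_\infty$ are affinely invariant, so we may normalize $(D,a)$. Below, constants depend only on $n$. Let $m$ be the Minkowski functional and $E=bD\cap\{|\zeta|\le R\}$ with $R=2nR_0$. Then $\lam(E)\ge c$ by Lemma \ref{L:mass}, and $|\partial_vm|\le\eps|v|$ for $v\in V$.

Let $\zeta\in E$ be a point where $m$ is twice differentiable. There $|\nabla m|\ge1/R$, the Hessian of $m$ annihilates $\zeta$, and $\II=\operatorname{Hess}m/|\nabla m|$ on the tangent space. The map $v\mapsto v'=v-(\partial_vm)\zeta$ sends $V$ to the tangent space, and $|v'|\ge|v|/2$ if $\eps R\le1/2$. Since $H$ has codimension one in the tangent space, $v'\in H$ for some unit vector $v\in V$. As $\operatorname{Hess}m(v')=\operatorname{Hess}m(v)$, the least eigenvalue of $\II|_H$ is at most $4R\,\Delta_Vm$, where $\Delta_V$ is the Laplacian along $V$. By interlacing of eigenvalues,
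\[
\det\II|_H\le4R\,\Delta_Vm\,\prod_j(1+\kappa_j).
\]
The pointwise Hessian of a convex function is dominated by its distributional Hessian. So, with a fixed cutoff $\chi$ equal to $1$ on $\{|z|\le R\}$, homogeneity and an integration by parts give
\[
\int_E\Delta_Vm\,d\sigma\le C\int_{\C^n}\chi\,\Delta_Vm\le C\eps.
\]
Now \eqref{E:Theta}, \eqref{E:lam}, the Cauchy--Schwarz inequality and \eqref{E:area} yield
\[
c\le\lam(E)\le c_n\|\Theta\|_\infty\int_E\sqrt{\det\II|_H}\,d\sigma\le C\|\Theta\|_\infty\sqrt\eps.
\]
Thus $\eps$ cannot be too small.
\end{proof}

\begin{Lem}\label{L:strict}
If $\Omega\in\KK_\eps$, a zero-free $\ell$ vanishes at no more than one point of $\overline\Omega$.
\end{Lem}

\begin{proof}
We use a planar fact twice. If $U\subsetneq\C$ is convex and has more than one point, then for each $\delta>0$ there are $c,e\in\C$ with
\begin{equation}\label{E:planar}
c\pm e\in U,\qquad c+i\delta e\notin\overline U,
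\end{equation}
and $c$ may be kept in a fixed bounded set. This is clear if $U$ lies in a line. Otherwise take $c$ on the inner normal at a smooth boundary point, close to that point, and $e$ tangential.

Suppose that $\ell$ has two zeros in $\overline\Omega$. Apply \eqref{E:planar} to the slice of $\overline\Omega$ by the complex line through them. We get a bounded sequence $y_j$ and vectors $v_j$ with
\[
\ell(y_j)=\ell'(v_j)=0,\qquad y_j\pm v_j\in\overline\Omega,\qquad y_j+iv_j/j\notin\overline\Omega.
\]
Fix $a\in\Omega$ and put $a_j=y_j+t_j(a-y_j)$, with $0<t_j<1/2$ so small that $a_j+iv_j/j\notin\Omega$. Then $|v_j|_{a_j}\le2$ and $\|v_j\|_{a_j}\ge j$. Since $a_j+t_j(\Omega-a)\subset\Omega$, we also have $\|a_j-y_j\|_{a_j}\le\|a-y_j\|_a\le C$.

Normalize at $a_j$ and pass to a limit. We obtain $\Omega_1\in\KK_\eps$, a vector $v\ne0$ with $\R v\subset\Omega_1$, and a zero-free $\ell_1$ with $\ell_1'(v)=0$. This $\ell_1$ is not constant, because $\ell/\ell(a_j)$ vanishes at $y_j$.

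Now apply \eqref{E:planar} to $U=\ell_1(\Omega_1)$ with $\delta<\eps$. Choose $a'\pm u\in\Omega_1$ with $\ell_1(a'\pm u)=c\pm e$. The vectors $u,v$ are independent, $|u|_{a'}\le1$, and $|v|_{a'}=0$. For $\xi=u+rv$ with $r\in\R$ we have $|\xi|_{a'}\le1$, while $\|\xi\|_{a'}\ge1/\delta$ because $a'+i\delta\xi\notin\Omega_1$. So the real plane spanned by $u$ and $v$ contradicts $\Omega_1\in\KK_\eps$.
\end{proof}

\begin{Lem}\label{L:unif}
Given $\eps,R,\delta>0$ there is $\theta>0$ with the following property. Let $\Omega\in\KK_\eps$, $a\in\Omega$, $x\in\overline\Omega$ and $\|x-a\|_a\le R$. Let $\ell_1,\ell_2$ be zero-free, with $\ell_j(a)=1$ and $|\ell_j(x)|\le\theta$. Then
\begin{enumerate}
\item[(a)] $\|y-x\|_a\le\delta$ whenever $y\in\overline\Omega$ and $|\ell_1(y)|\le\theta$;
\item[(b)] $|\ell_1'(v)-\ell_2'(v)|\le\delta\|v\|_a$ for all $v$.
\end{enumerate}
In particular, exactly one complex hyperplane through a given point of $b\Omega$ misses $\Omega$.
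\end{Lem}

\begin{proof}
If (a) fails for a sequence $\theta\to0$, slide $y$ along $[x,y]$ until $\|y-x\|_a=\delta$, normalize at $a$, and take a limit. The result contradicts Lemma \ref{L:strict}.

Next we deduce the last assertion from (a). Let the boundary point be $0$, and suppose that $\ell_1,\ell_2$ are independent zero-free linear functions. The image of $\Omega$ under $\ell_1/\ell_2$ is open and omits $0$, so it has a boundary point $c\in\C$. Then $\ell=\ell_1-c\ell_2$ is zero-free, and $\ell(y_j)/\ell_2(y_j)\to0$ for some $y_j\in\Omega$. Fix $a\in\Omega$. After moving $y_j$ toward $0$ we may assume that $t_j=|\ell_2(y_j)/\ell_2(a)|\le1$. Put $a_j=t_ja$. Then $\|a_j\|_{a_j}\le\|a\|_a$ and $\ell(y_j)/\ell(a_j)\to0$, so (a) with $x=0$ gives $\|y_j\|_{a_j}\to0$. But \eqref{E:dual}, applied to $\ell_2$, gives $\|y_j\|_{a_j}\ge1$. This is a contradiction.

If (b) failed for a sequence $\theta\to0$, a normalized limit would have two such hyperplanes through one boundary point.
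\end{proof}

For the rest of this section $D$ is quasi-round. By Lemma \ref{L:unif}, $\eta(\zeta)=w/(w\cdot\zeta)$ depends only on $\zeta\in bD$. It is continuous, since its graph is compact. Put
\[
G(z,\zeta)=1-\eta(\zeta)\cdot z,\qquad x^t=(1-t)x.
\]
Since $|w\cdot\zeta|\approx1$, we have $d(x,y)\approx|G(x,y)|+|G(y,x)|$. By Lemma \ref{L:strict}, $G(x,y)=0$ on $bD\times bD$ only when $x=y$. We regard $\lam$ as a measure on $bD$. Nothing is lost, since $\sigma$-a.e.\ point has a unique normal.

\begin{Prop}\label{P:sht}
There is $0<\gamma<1$ such that for $x,y,z\in bD$, with $s=|G(x,y)|$ and $t=|G(z,x)|$,
\begin{equation}\label{E:key}
|G(z,y)-G(z,x)-G(x,y)|\le C\min(s,t)^\gamma\max(s,t)^{1-\gamma}.
\end{equation}
The function $d$ is a quasi-metric, $d(x,y)\approx|G(x,y)|$, and for $0<t\le1$,
\begin{equation}\label{E:ahl}
|G(x^t,y)|\approx t+d(x,y),\qquad \lam(B(x,t))\approx t^n.
\end{equation}
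\end{Prop}

\begin{proof}
Let $D^*$ be the compact set of $\eta$ such that $1-\eta\cdot z$ is zero-free. Fix $x\in bD$; all constants will be independent of $x$. Since $x^t+tD\subset D$, we have $\|v\|_{x^t}\le C|v|/t$, and so $\|x-x^t\|_{x^t}\le C$. By \eqref{E:dual}, $t|\eta\cdot x|\le C|1-\eta\cdot x^t|$ for $\eta\in D^*$. Treating separately the case $|\eta\cdot x|\le1/2$, we get $|1-\eta\cdot x^t|\ge ct$, and hence
\begin{equation}\label{E:shift}
|1-\eta\cdot x^t|\approx t+|1-\eta\cdot x|.
\end{equation}
So for $t\le1$ the norm $\|\cdot\|_{x^t}$ is comparable to
\[
N_t(v)=\sup_{\eta\in D^*}\frac{|\eta\cdot v|}{t+|1-\eta\cdot x|}.
\]
Here $N_t$ decreases and $tN_t$ increases with $t$. We claim that, for $s\le t$ in a bounded range,
\begin{align}
N_t(z-x)&\le C &&\text{if }z\in\overline D,\ |G(z,x)|\le t;\label{E:N1}\\
N_t(v)&\le C(s/t)^\gamma N_s(v) &&\text{for all }v;\label{E:N2}\\
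sN_s(v)&\le C(s/t)^\gamma\,tN_t(v) &&\text{if }\eta(x)\cdot v=0.\label{E:N3}
\end{align}
By monotonicity it is enough to consider $t\le1$. We apply Lemma \ref{L:unif} with $a=x^t$, noting that $G(x^t,x)=t$.

Part (a) gives $N_t(z-x)\le C$ when $|G(z,x)|\le\theta t$. By monotonicity, \eqref{E:N1} follows.

If $\|v\|_{x^s}\le1$, the points $z_\pm=x^s\pm v$ lie in $\overline D$ and satisfy $|G(z_\pm,x)|\le2s$. When $2s\le\theta t$, part (a) gives $\|z_\pm-x\|_{x^t}\le\delta$, and so $\|v\|_{x^t}\le\delta$. For small $\delta$ this shows that $N_t\le\frac12N_s$ once $s/t$ is below a fixed constant. Iteration gives \eqref{E:N2}.

Let $\eta(x)\cdot v=0$. If $\eta\in D^*$ and $|1-\eta\cdot x|\le c\theta t$, then part (b), applied to $(1-\eta\cdot z)/(1-\eta\cdot x^t)$ and $G(z,x)/t$, gives $|\eta\cdot v|\le C\delta\,tN_t(v)$. The remaining $\eta$ contribute at most $CN_t(v)/\theta$ to $N_s(v)$. So
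\[
sN_s(v)\le C\Bigl(\delta+\frac{s}{\theta t}\Bigr)tN_t(v).
\]
Choosing first $\delta$ and then $s/t$ small, and iterating, we get \eqref{E:N3}.

Now let $x,y,z,s,t$ be as in \eqref{E:key}. We may assume $st\ne0$. The vector $v=z-x+G(z,x)x$ satisfies $\eta(x)\cdot v=0$, and $N_t(v)\le C$ by \eqref{E:N1}. Moreover
\[
G(z,y)-G(z,x)-G(x,y)=-\eta(y)\cdot v-G(z,x)G(x,y),
\]
and $|\eta(y)\cdot v|\le2sN_s(v)$. So \eqref{E:key} follows from \eqref{E:N3} if $s\le t$, and from \eqref{E:N2}, with $s$ and $t$ exchanged, if $s\ge t$.

Taking $z=y$ in \eqref{E:key} gives
\[
\max(s,t)-\min(s,t)\le C\min(s,t)^\gamma\max(s,t)^{1-\gamma}.
\]
Hence $|G(x,y)|\approx|G(y,x)|$. The quasi-triangle inequality now follows from \eqref{E:key}, and the first half of \eqref{E:ahl} from \eqref{E:shift}.

By \eqref{E:N1} and \eqref{E:dual},
\[
B(x,t)\subset\{y:\|y-x^t\|_{x^t}\le C\},\qquad
\{y:\|y-x^t\|_{x^t}\le R_0\}\subset B(x,Ct).
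\]
On $B(x,Ct)$ we have $\lam\approx t^n\lam_{x^t}$. Lemma \ref{L:mass} completes the proof.
\end{proof}

\section{The Leray transform for quasi-round domains}\label{S:Lt}

Let $D$ be quasi-round. Put $\varrho=(w\cdot\zeta)^{-n}$, so that $|\varrho|\approx1$, and $\nu=\varrho\lam$. Then
\[
\Lop_tf(x)=\int K_t(x,y)f(y)\,d\nu(y),\qquad K_t(x,y)=\bigl(t+(1-t)G(x,y)\bigr)^{-n}.
\]
By Proposition \ref{P:sht} the $K_t$ are \emph{standard kernels}, uniformly in $t$. That is, $|K_t(x,y)|\le Cd(x,y)^{-n}$, and
\[
|K_t(x,y)-K_t(x',y)|+|K_t(y,x)-K_t(y,x')|\le C\frac{d(x,x')^\gamma}{d(x,y)^{n+\gamma}}
\]
when $d(x,x')\le c\,d(x,y)$. Leray's formula, applied to the function $1$ at $x^t$ and to the function $z\mapsto G((1-t)z,y)^{-n}$ at $0$, gives
\begin{equation}\label{E:cancel}
\int K_t(x,y)\,d\nu(y)=\int K_t(x,y)\,d\nu(x)=1.
\end{equation}

We quote two results for an operator $T$ with a bounded standard kernel on a space of homogeneous type. The resulting bounds do not depend on the supremum of the kernel.
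\begin{itemize}
\item (Christ \cite[Theorem 10]{Chr}.) Suppose that every ball $B$ supports a function $f_B$ such that $f_B$, $Tf_B$ and $T^{\mathrm t}f_B$ are uniformly bounded and $|\int f_B\,d\lam|\ge c\lam(B)$. Then $T$ is bounded on $L^2(\lam)$.
\item If $T$ is bounded on $L^2(\lam)$, it is bounded on $L^p(\omega\lam)$ for $1<p<\infty$ and $\omega\in A_p$ (see \cite{AV}).
\end{itemize}

\begin{proof}[Proof of Theorem \ref{T:main}: sufficiency]
Let $T_t$ have kernel $K_t$ with respect to $\lam$, so that $\Lop_tf=T_t(\varrho f)$. It is enough to consider balls $B=B(x,r)$ with $r\le1$. Put $s=\theta r$ and
\[
\psi(y)=s^{2n}K_s(y,x)K_s(x,y).
\]
Leray's formula gives $\int\psi\,d\nu=s^{2n}(2s-s^2)^{-n}\ge2^{-n}s^n$. By \eqref{E:ahl}, the region $d(x,y)\ge cr$ contributes at most $C\theta^ns^n$ to $\int|\psi|\,d\lam$. Fix $\theta$ small and let $\phi$ be the product of $\psi$ with a Lipschitz cutoff function of $|G(y,x)|/r$. We obtain a bounded function supported in $B$ with
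\[
\Bigl|\int\phi\,d\nu\Bigr|\ge cr^n,\qquad |\phi(y)-\phi(y')|\le C\min\bigl(1,d(y,y')/r\bigr)^\gamma.
\]
Take $f_B=\varrho\phi$. If $t\ge r$ then $|K_t|\le Cr^{-n}$, so $|T_tf_B|\le C$. If $t<r$, then \eqref{E:cancel} gives
\[
(T_t-T_r)f_B(z)=\int(K_t-K_r)(z,y)\,\bigl(\phi(y)-\phi(z)\bigr)\,d\nu(y).
\]
This is uniformly bounded, because $|K_t-K_r|\le Cd^{-n}\min(1,r/d)$. The transpose is handled in the same way. The two quoted results now give \eqref{E:bdd}.

For $f$ H\"older continuous with respect to $d$,
\[
\Lop_tf(x)=f(x)+\int K_t(x,y)(f(y)-f(x))\,d\nu(y)
\]
converges uniformly as $t\to0$. Such $f$ are dense by the Stone--Weierstrass theorem, so $\Lop_t$ converges strongly. Each $\Lop_tf$ is holomorphic near $\overline D$, hence a uniform limit of polynomials, and the limit operator fixes polynomials. So it is the asserted projection.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}: necessity of {\rm(b)}, given {\rm(a)}]
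Let $B$ have radius $r$, and put $t=\min(1,Ar)$ with $A$ a large constant. Then $\Re K_t\ge\frac12t^{-n}$ on $B\times B$, and $\lam(B)\approx t^n$. Applying \eqref{E:bdd} to $f/\varrho$, where $f\ge0$ is supported in $B$, we get
\begin{equation}\label{E:Ap}
\langle f\rangle_B^{\,p}\,\mu(B)\le C\int_Bf^p\,d\mu.
\end{equation}
Let $E\subset bD$ be $\lam$-null and let $U\supset E$ be open. By Vitali's lemma there are disjoint balls $B_j\subset U$ whose dilates $CB_j$ cover $E$. By \eqref{E:Ap}, $\mu(CB_j)\le C\mu(B_j\setminus E)$. So $\mu(E)\le C\mu(U\setminus E)$, and outer regularity gives $\mu(E)=0$.

In particular $\mu$ lives over the points with a unique normal, and $\mu=\omega\lam$. The choice $f=(\omega+\eps)^{-1/(p-1)}1_B$ in \eqref{E:Ap}, with $\eps\to0$, gives $\omega\in A_p$.
\end{proof}

\section{Asymptotics at a boundary point}\label{S:as}

Let $u\mapsto(\zeta(u),w(u))$ be a bi-Lipschitz chart of $\NN$ that is differentiable at $u=0$, with value $(\zeta_0,w_0)$ and differential $(Z,W)$. Put
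\begin{gather*}
q(u)=\Re Wu\cdot Zu,\qquad S(u)=\Im w_0\cdot(\zeta(u)-\zeta_0),\\
P(u,u')=Wu'\cdot Z(u'-u)+\tfrac12q(u)-\tfrac12q(u').
\end{gather*}

\begin{Lem}\label{L:exp}
We have
\[
w(u')\cdot(\zeta(u')-\zeta(u))=i(S(u')-S(u))+P(u,u')+o(|u|^2+|u'|^2).
\]
The form $\Re Wu\cdot Zu'$ is symmetric, and $\Re P(u,u')=\frac12q(u-u')$.
\end{Lem}

\begin{proof}
Along Lipschitz curves in $\NN$ we have $\Re\alpha=0$. Hence
\begin{align*}
\Re w_0\cdot(\zeta(u)-\zeta_0)&=-\int_0^1\Re\,(w(ru)-w_0)\cdot\partial_r\zeta(ru)\,dr\\
&=-\Re Wu\cdot\int_0^1r\,\partial_r\zeta(ru)\,dr+o(|u|^2).
\end{align*}
Integration by parts shows that this is $-\frac12q(u)+o(|u|^2)$. The expansion follows on writing $w(u')=w_0+Wu'+o(|u'|)$.

By convexity $\Re P\ge0$, and $\Re P$ vanishes on the diagonal. So its gradient vanishes there, which is the asserted symmetry. The last identity follows from the symmetry.
\end{proof}

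For a $C^2$ boundary the lemma holds without convexity, by the symmetry of $\II$, and the error is uniform in the base point.

Suppose that $Z$ is injective and $\LL>0$. Then $Z$ identifies $\ker dS$ with $H$, and in the coordinates \eqref{E:normal} we have $W\xi'\cdot Z\xi=\xi\cdot\bar\xi'+\sum\beta_j\xi_j\xi_j'$. Thus $q=|\xi|^2+\Re\QQ(\xi)$ on $H$, and
\begin{multline}\label{E:P}
P(\xi,\xi')=\tfrac12|\xi|^2+\tfrac12|\xi'|^2-\xi\cdot\bar\xi'+\tfrac12\QQ(\xi-\xi')\\
+\tfrac i2\Im\bigl(\QQ(\xi')-\QQ(\xi)\bigr).
\end{multline}
Also $\lam=c_n\,d\xi\,dS$ at the base point, and $\int_He^{-q}\,d\xi=\pi^{n-1}\Theta$.

\begin{proof}[Proof of Theorem \ref{T:main}: necessity of {\rm(a)}]
Assume \eqref{E:bdd}. For a Borel set $E$, the function $\Lop_1((w\cdot\zeta)^n1_E)$ is the constant $\lam(E)$. So $\lam\ll\mu$, and $\mu=\omega\lam+\mu_s$ with $\mu_s\perp\lam$ and $\omega>0$ a.e.

In a chart write $\lam=J\,du$. By the theorems of Rademacher, Lusin and Whitney, $\lam$-almost every point is the center $u=0$ of a chart as above, with $J(0)>0$ and $0<\omega(0)<\infty$, for which there is a $\mu_s$-null set $A\ni0$ with these properties:
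\begin{itemize}
\item $A$ has density one at $0$;
\item $J$ and $\omega$ are continuous on $A$;
\item $\zeta$ agrees on $A$ with a $C^1$ map.
\end{itemize}
Since $J(0)>0$, we have $i\,dS=\alpha\ne0$ at $0$. After a $C^1$ change of chart we may therefore assume that $u=(\xi,s)\in\R^{2n-2}\times\R$ and that $S=s$ on $A$.

Let $\phi$ be continuous with compact support. We test \eqref{E:bdd} with
\[
t=\eps^2,\qquad f(\eps u)=1_A(\eps u)\,\phi(u)\,e^{is/\eps}.
\]
Put $\tau_0=w_0\cdot\zeta_0$, so that $\Re\tau_0>0$. For bounded $u,u'$ with $\eps u,\eps u'\in A$, Lemma \ref{L:exp} gives
\[
w(\eps u')\cdot\bigl(\zeta(\eps u')-(1-t)\zeta(\eps u)\bigr)
=\eps^2\Bigl(i\frac{s'-s}\eps+\tau_0+P(u,u')+o(1)\Bigr).
\]
The last factor has modulus at least $c(1+|s'-s|/\eps)$. So the kernel of $\Lop_t$ in the variables $u,u'$ is dominated by $C\eps^{-1}(1+|s'-s|/\eps)^{-n}$, which is integrable in $s$ and in $s'$, uniformly in $\eps$, because $n\ge2$. It follows that replacing $(1_AJ)(\eps u')$ by $J(0)$ causes an error that tends to zero locally in $L^1$. Substitute $s'=s+\eps r$ and use
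\[
\int_\R\frac{e^{ir}\,dr}{(a+ir)^n}=\frac{2\pi e^{-a}}{(n-1)!},\qquad\Re a>0.
\]
We find that $1_A(\eps u)e^{-is/\eps}\Lop_tf(\eps u)$ converges locally in measure to
\[
\frac{2\pi J(0)e^{-\tau_0}}{(n-1)!}\int e^{-P((\xi,s),(\xi',s))}\phi(\xi',s)\,d\xi'.
\]
By \eqref{E:bdd} and Fatou's lemma, this function has $L^p(du)$ norm at most $M\|\phi\|_p$; the factor $\omega(0)J(0)$ cancels from the two sides. Now take $\phi=\varphi(\xi)\chi(s/\delta)$ and let $\delta\to0$. We conclude that the operator
\[
T\varphi(\xi)=\frac{2\pi J(0)e^{-\tau_0}}{(n-1)!}\int e^{-P(\xi,\xi')}\varphi(\xi')\,d\xi'
\]
has norm at most $M$ on $L^p(\R^{2n-2})$.

If $Z\xi_0=0$ with $\xi_0\ne0$, then $P(\xi+r\xi_0,\xi')=P(\xi,\xi')$ for all real $r$, by the symmetry in Lemma \ref{L:exp}. A nonzero $T\varphi$ would then fail to be in $L^p$. So $Z$ is injective on $\{s=0\}$, and hence injective, because $s=\Im w_0\cdot Zu$. This proves the first condition in Definition \ref{D:qr}.

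Since $J(0)>0$ we have $\LL>0$, and we may use the coordinates \eqref{E:normal}, in which $J(0)=c_n$ and $0\le q\le2|\xi|^2$. By the definition of $P$, the function $e^{q/2}T\varphi$ is entire. The mean value inequality on the unit ball gives $|T\varphi(0)|\le C_nM\|\varphi\|_p$. Since $|e^{-P(0,\xi')}|=e^{-q(\xi')/2}$ and $|\tau_0|\le\operatorname{diam}D$, duality yields, with $p'=p/(p-1)$,
\[
(2\pi/p')^{n-1}\,\Theta(\zeta_0)=\int e^{-p'q/2}\,d\xi\le(CM)^{p'}.
\]
The constant does not depend on the point, so $\Theta\in L^\infty(\lam)$.
\end{proof}

\section{The essential spectrum}\label{S:sp}

In this section $D$ is as in Theorem \ref{T:ess}, $0\in D$, and adjoints are taken in $L^2(\lam)$. We write $\equiv$ for equality modulo compact operators.

We first treat the osculating model. Fix a boundary point and let $P$ be given by \eqref{E:P}. Let $Q_t^0$ be the operator on $L^2(\C^{n-1}\times\R,c_n\,d\xi\,ds)$ with kernel
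\[
nt\,\bigl(t+i(s'-s)+P(\xi,\xi')\bigr)^{-n-1}.
\]

\begin{Lem}\label{L:model}
For all $t,t',t''>0$ we have $Q_t^0\bigl((Q_{t'}^0)^*-\Theta Q_{t'}^0\bigr)Q_{t''}^0=0$.
\end{Lem}

\begin{proof}
Take the Fourier transform in $s$. At frequency $\tau<0$ the operator $Q_t^0$ vanishes. At frequency $\tau>0$ it acts as $t\tau e^{-t\tau}$ times the operator with kernel $(\tau/\pi)^{n-1}e^{-\tau P}$ with respect to $d\xi$. After a dilation and a conjugation by $e^{i\Im\QQ/2}$, the latter becomes the operator $\PP$ with kernel
\[
\Pi(\xi,\xi')\,e^{-\QQ(\xi-\xi')/2},\qquad
\Pi(\xi,\xi')=\pi^{1-n}e^{\xi\cdot\bar\xi'-|\xi|^2/2-|\xi'|^2/2}.
\]
Here $\Pi$ is the kernel of the orthogonal projection onto the Fock space $\{Fe^{-|\xi|^2/2}\in L^2:F\text{ entire}\}$.

The operator $\PP$ is bounded, because its kernel has modulus $\pi^{1-n}e^{-q(\xi-\xi')/2}$, and its range lies in the Fock space. For a polynomial $F$, apply the reproducing property of $\Pi$ to $F(\xi')e^{-\QQ(\xi-\xi')/2}$, which is permitted because all $\beta_j<1$. This shows that $\PP$ fixes the Fock space, so $\PP^2=\PP$.

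The kernel of $\PP\PP^*$ is $e^{-|\xi|^2/2-|\xi'|^2/2}$ times an entire function of $(\xi,\bar\xi')$. On the diagonal it equals $\pi^{2-2n}\int e^{-q}=\Theta\,\Pi(\xi,\xi)$. Hence $\PP\PP^*=\Theta\Pi$, and $\PP\PP^*\PP=\Theta\PP=\Theta\PP^3$.
\end{proof}

Now put $g(z,y)=w(y)\cdot(y-z)$. As is well known \cite{LS1}, on $bD$ the function $d\approx|g|\approx|x-y|^2+|\Im g|$ is a quasi-metric, $\lam$ is a continuous positive multiple of $\sigma$, and $\lam(B(x,r))\approx r^n$. Also
\begin{align*}
|g(z,y)-g(z,x)-g(x,y)|&=|(w(y)-w(x))\cdot(x-z)|\\
&\le C\sqrt{d(z,x)\,d(x,y)}.
\end{align*}
Taylor's formula and $\II|_H>0$ give $\Re g(z,y)\ge-o(|g(z,y)|)$ as $z\to y$ in $\overline D$. So there is $t_0>0$ such that $|g+t|\approx|g|+t$ on $\overline D\times bD$ for $0<t\le t_0$.

Let $Q_t$ be the operator with kernel $nt(g+t)^{-n-1}$ with respect to $\lam$. The kernel is bounded by
\begin{equation}\label{E:size}
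Ct\,(t+d(x,y))^{-n-1}.
\end{equation}
If either variable moves a distance $\delta\le t$, the kernel changes by at most $C(\delta/t)^{1/2}$ times this bound. We claim that also
\begin{equation}\label{E:Q1}
|Q_t1|+|Q_t^*1|\le Ct^{1/2}.
\end{equation}
Put $x_t=x-t\bar w(x)\in D$, so that
\begin{equation}\label{E:xt}
g(x_t,y)=g(x,y)+t\,w(y)\cdot\bar w(x)=g(x,y)+t+O(t\,d(x,y)^{1/2}).
\end{equation}
Differentiate the identity $\int g(x_t,y)^{-n}d\lam(y)=1$ in $t$ and compare with $Q_t1$. This gives
\[
|Q_t1|\le Ct\int d^{1/2}(t+d)^{-n-1}\,d\lam\le Ct^{1/2}.
\]
Next, Leray's formula at $0$ gives $\int Q_t(x,y)\varrho(x)\,d\lam(x)=O(t)$, where $\varrho=(w\cdot\zeta)^{-n}$ is $C^1$ and nowhere zero. Replacing $\varrho(x)$ by $\varrho(y)$ costs $O(t^{1/2})$. This proves \eqref{E:Q1}.

Define the compact operators
\[
R_j=\int_{2^{-j-1}t_0}^{2^{-j}t_0}Q_t\,\frac{dt}t\quad(j\ge0),\qquad R_j=0\quad(j<0).
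\]
The size, regularity and cancellation estimates give, by Schur's test, the usual almost orthogonality: the product of $R_j$ or $R_j^*$ with $R_k$ or $R_k^*$ has norm at most $C2^{-|j-k|/2}$. By the Cotlar--Stein lemma, $R=\sum R_j$ converges strongly, and so does its adjoint. The same lemma gives, for fixed $k,l$ and uniformly bounded operators $Y_j$,
\begin{equation}\label{E:CS}
\Bigl\|\sum_jR_{j+k}Y_jR_{j+l}\Bigr\|\le C\sup_j\|R_{j+k}Y_jR_{j+l}\|^{1/2},
\end{equation}
with $C$ depending only on $D$ and the bound for the $Y_j$.

The partial sums of $R$ have kernels $(g+\eps)^{-n}-(g+t_0)^{-n}$. By \eqref{E:xt}, the $L^1$ norm in $y$ of $(g+\eps)^{-n}-g(x_\eps,y)^{-n}$ is $O(\eps^{1/2})$. Hence $\Lop$ is the strong limit of the operators with kernels $(g+\eps)^{-n}$, and $\Lop\equiv R$. These kernels are holomorphic near $\overline D$ in the first variable, so $\Lop^2=\Lop$.

For Lipschitz $\phi$, \eqref{E:size} gives $\|[\phi,R_j]\|\le C_\phi2^{-j/2}$. By approximation,
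\begin{equation}\label{E:comm}
\phi\Lop\equiv\Lop\phi\qquad\text{for all }\phi\in C(bD).
\end{equation}

\begin{Lem}\label{L:freeze}
As $t\to0$ with $t'/t$ and $t''/t$ in a compact subset of $(0,\infty)$, we have $\|Q_t(Q_{t'}^*-\Theta Q_{t'})Q_{t''}\|\to0$ uniformly.
\end{Lem}

\begin{proof}
The kernel $k(x,y)$ of this product again satisfies \eqref{E:size}. By Schur's test it is enough to show, for each fixed $A$, that $t^nk(x,y)\to0$ along every sequence with $t\to0$ and $d(x,y)\le At$. We may assume that $x$, $t'/t$ and $t''/t$ converge.

Parametrize $bD$ near $x$ by the projection to the complex tangent space at $x$ and by $S$, in converging frames, and rescale these coordinates as $(\sqrt t\,\xi,ts)$. Then $y$ stays in a bounded set, and we may assume that it converges. By Lemma \ref{L:exp},
\[
g/t\to i(s'-s)+P(\xi,\xi'),\qquad t^{-n}\lam\to c_n\,d\xi\,ds,
\]
locally uniformly, in the coordinates \eqref{E:normal} at the limit point. In the double integral that defines $t^nk(x,y)$, the part where a variable leaves $B(x,A't)$ is $O(1/A')$ by \eqref{E:size}. So $t^nk(x,y)$ converges to a value of the continuous kernel of the operator in Lemma \ref{L:model}, which is zero.
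\end{proof}

\begin{proof}[Proof of Theorem \ref{T:ess}]
Write $RR^*R=\sum_{k,l}U_{k,l}$ and $R^3=\sum_{k,l}V_{k,l}$, where
\[
U_{k,l}=\sum_jR_{j+k}R_j^*R_{j+l},\qquad V_{k,l}=\sum_jR_{j+k}R_jR_{j+l}.
\]
By \eqref{E:CS}, both have norm at most $C2^{-\max(|k|,|l|)/4}$. So the sums over $k,l$ converge in norm.

For Lipschitz $\phi$ the commutator estimate gives $\phi V_{k,l}\equiv\sum_jR_{j+k}\phi R_jR_{j+l}$. By \eqref{E:CS} this extends to continuous $\phi$. Hence
\[
U_{k,l}-\Theta V_{k,l}\equiv\sum_jR_{j+k}(R_j^*-\Theta R_j)R_{j+l}.
\]
The terms on the right are compact, and they tend to zero in norm by Lemma \ref{L:freeze}. By \eqref{E:CS} the series converges in norm, so its sum is compact. Therefore $\Lop\Lop^*\Lop\equiv\Theta\Lop^3=\Theta\Lop$. If $\mu=\omega\lam$, then $\Lop_\mu^*=\omega^{-1}\Lop^*\omega\equiv\Lop^*$ by \eqref{E:comm}. This proves the first assertion, and shows that we may take $\mu=\lam$.

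Let $e$ be the class of $\Lop$ in the Calkin algebra. It commutes with $C(bD)$, and $ee^*e=\Theta e$. So $E=\Theta^{-1}e^*e$ is an orthogonal projection commuting with $C(bD)$, and $eE=e$.

The $*$-homomorphism $\phi\mapsto\phi E$ on $C(bD)$ is injective. Indeed, if $\phi E=0$ then $\phi\Lop$ is compact. For $y\in bD$, the $L^2$-normalized multiples $F_t$ of $(g(\cdot,y)+t)^{-n}$ are fixed by $\Lop$, tend weakly to zero, and satisfy $\|\phi F_t\|\to|\phi(y)|$. So $\phi(y)=0$.

Moreover $E\ne1$. The range of $\Lop$ consists of CR functions, so it has infinite codimension, and $\ker\Lop$ is infinite-dimensional. It follows that the spectrum of $e^*e=\Theta E$ is $\{0\}\cup\Theta(bD)$. The formula for the essential norm is a consequence.

Finally, relative to the range of $\Lop$ and its orthogonal complement,
\[
\Lop=\begin{pmatrix}I&X\\0&0\end{pmatrix},\qquad
\Lop\Lop^*=\begin{pmatrix}I+XX^*&0\\0&0\end{pmatrix},\qquad
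\Lop^*-\Lop=\begin{pmatrix}0&-X\\X^*&0\end{pmatrix}.
\]
So $XX^*$ has essential spectrum $\Theta(bD)-1$, which gives the last assertion.
\end{proof}

\section{Reinhardt domains and examples}\label{S:ex}

Let $D\in\tilde\RR$ and $r_j=|\zeta_j|$. We take the following formulas from \cite[\S\S2--3]{BL}:
\begin{gather*}
\frac{dr_1}{r_1}=\frac{ds}{s\breve p},\qquad \frac{dr_2}{r_2}=-\frac{ds}{(1-s)\breve p},\\
\eta=\Bigl(\frac s{r_1}e^{-i\theta_1},\frac{1-s}{r_2}e^{-i\theta_2}\Bigr),\qquad
d\nu=\frac{ds\,d\theta_1\,d\theta_2}{4\pi^2}.
\end{gather*}
There $\Lop$ is decomposed into mutually orthogonal rank-one Fourier pieces $\Lop_{k,l}$, $k,l\ge0$. Since $\Lop_t=\sum(1-t)^{k+l}\Lop_{k,l}$, our notion of $L^2$-boundedness agrees with theirs.

\begin{proof}[Proof of Theorem \ref{T:rein}, part {\rm(a)}]
The part of $\NN$ over the axes consists of two circles and is $\lam$-null. So $\lam\ll\sigma$ and $\lam\approx\nu$. On the osculating $\ell^{\breve p}$-ball one computes $\beta_1=|\breve p-2|/\breve p$, so $\Theta=\frac12\sqrt{\breve p\,\breve p^*}$. Thus $D$ is quasi-round exactly when $\breve p$ and $\breve p^*$ are bounded. Assuming this, we must compare the two $A_p$ conditions.

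Let $y\in bD$ have parameter $s'$, and put $B_t=\{x:|G(x,y)|<t\}$. The minimum of $|G(\cdot,y)|$ on the torus with parameter $s$ is
\[
1-r_1(s)\frac{s'}{r_1(s')}-r_2(s)\frac{1-s'}{r_2(s')}.
\]
By strict convexity this increases strictly as $s$ moves away from $s'$. So the values of $s$ on $B_t$ fill an interval $I_t$. Up to endpoints every interval arises in this way: choose $s'$ inside it so that the minima at its two ends are equal.

Let $m(t)$ be the normalized Haar measure of the set of rotations that move $y$ within $B_t$. Let $s\in I_t$. By rotation invariance and the quasi-triangle inequality, the proportion of the torus over $s$ lying in $B_t$ is at most $m(Ct)$, and the proportion lying in $B_{C^2t}$ is at least $m(Ct)$. So for $F=F(s)\ge0$,
\[
\int_{B_t}F\,d\nu\le m(Ct)\int_{I_t}F\,ds\le\int_{B_{C^2t}}F\,d\nu.
\]
The case $F=1$ gives $m(Ct)|I_t|\approx\nu(B_t)$. Hence the $A_p$ conditions over balls and over intervals are equivalent, and Theorem \ref{T:main} applies.
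\end{proof}

\begin{proof}[Proof of Theorem \ref{T:rein}, part {\rm(b)}]
By Karamata's theorem \cite[Ch.~1]{BGT}, $\omega\in A_2([0,1])$. So $\Lop$ is bounded and the measures $\omega^{\pm1}ds$ are doubling. By \cite[\S3]{BL}, the essential spectrum consists of $0$ and the limits, as $k+l\to\infty$, of
\[
\|\Lop_{k,l}\|^2=\frac{I_1I_{-1}}{I_0^2},\qquad I_j=\int_0^1\psi_j\,\omega^j\,ds,
\]
where $\psi_0=s^k(1-s)^l$, $\psi_1=r_1^{2k}r_2^{2l}$ and $\psi_{-1}=\psi_0^2/\psi_1$. We have
\[
(\log\psi_j)'=a_j(\log\psi_0)',\qquad a_1=2/\breve p,\quad a_0=1,\quad a_{-1}=2/\breve p^*.
\]
We use Laplace's method as in \cite[\S5]{BL}, with doubling to control the tails. Dividing each integrand by its value at a common point does not change the quotient. By symmetry and passage to subsequences, there are two cases.

Suppose that $k,l\to\infty$ and $s_0=k/(k+l)\to s_\infty$. Substitute $s=s_0+hu$, where $h^2=kl/(k+l)^3$, so that $h=o(\min(s_0,1-s_0))$. Locally uniformly in $u$,
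\[
\psi_j(s)/\psi_j(s_0)\to e^{-a_j(s_\infty)u^2/2},\qquad \omega(s)/\omega(s_0)\to1.
\]
The second limit uses the uniform convergence theorem for regularly varying functions. The first ratio is at most $Ce^{-c|u|}$, because $\psi_0$ is log-concave and $\inf a_j>0$. By doubling, the integral of $(\omega(s)/\omega(s_0))^{\pm1}$ over $|u|\le U$ grows at most polynomially in $U$. So the tails are uniformly small, and the quotient tends to the value of $(a_1a_{-1})^{-1/2}=\frac12\sqrt{\breve p\,\breve p^*}$ at $s_\infty$.

Suppose that $k$ is fixed and $l\to\infty$. Substitute $s=u/l$ and normalize at $u=1$. The integrands converge locally uniformly on $(0,\infty)$ to $(u^ke^{1-u})^{a_j(0)}u^{j\delta_0}$. The tail at infinity is handled as before. Near $u=0$ the normalized $\psi_j$ are bounded, and Potter's bounds \cite[Ch.~1]{BGT} give an integrable majorant. Evaluating the three Gamma integrals gives \eqref{E:gamma}.
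\end{proof}

\begin{Ex}
Let $\ell_1,\dots,\ell_N$ be complex affine functions, let $1<p_k<\infty$, and suppose that
\[
D=\Bigl\{z\in\C^n:\sum_k|\ell_k(z)|^{p_k}<1\Bigr\}
\]
is bounded and contains $0$. Off the hyperplanes $\ell_k=0$, the real Hessian $h$ of each term satisfies $h(iv)\le Kh(v)$, with $K=\max_k\max(p_k-1,1/(p_k-1))$. The same then holds for the sum, so $\beta_j\le(K-1)/(K+1)$. The part of $\NN$ over the hyperplanes is covered by finitely many smooth manifolds of dimension at most $2n-2$, so it is $\lam$-null. Thus $D$ is quasi-round, and $\Lop$ is bounded on $L^p(\lam)$ for all $1<p<\infty$. In general such a domain has no symmetry, and it may be both weakly convex and less than $C^{1,1}$-smooth.
\end{Ex}

\begin{Ex}
Suppose that $bD$ is $C^2$ near a strongly pseudoconvex point at which $\II|_H$ is degenerate. Then $\Theta$ tends to infinity at that point, so $\Lop$ is unbounded on $L^p(\mu)$ for every $p$ and every $\mu$. This covers Example 1 of \cite{BL} and the smooth counterexample of \cite{LS2}.
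\end{Ex}

\section{Closing remarks}\label{S:conc}

\begin{itemize}
\item[(A)] For domains with corners it matters that $f$ lives on $\NN$. The bidisc is not quasi-round, so $\Lop$ is unbounded there. Its restriction to functions of $\zeta$ alone is the Cauchy integral over the torus, which is bounded. For $C^1$ domains there is no such distinction.
\item[(B)] Two questions are not answered here. Theorem \ref{T:main} uses convexity, and we do not treat weakly $\C$-linearly convex domains that fail to be convex. Also, we have computed the contribution of degenerate boundary points to the essential spectrum only in the setting of Theorem \ref{T:rein}; the numbers \eqref{E:gamma} show that it is not given by the values of $\Theta$ alone.
\end{itemize}

\end{document}
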